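\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\F{\mathbf F}
\newcommand\fa{\mathfrak a}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\m{\mathfrak m}
\newcommand\ft{\mathfrak t}
\newcommand\z{\mathfrak z}
\newcommand\K{\mathcal K}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\ad{\operatorname{ad}}
\newcommand\Sp{\operatorname{Sp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

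\begin{document}
\title[Two Criteria for Einstein Metrics]
{Two Topological Criteria \\ for Homogeneous Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact homogeneous space with finite fundamental group carries an invariant Einstein metric if B\"ohm's simplicial complex is non-contractible, and also if Graev's nerve is non-contractible. We prove that the first condition implies the second, which answers a question of B\"ohm and Kerr. The proof has two parts: First, we identify the simplicial complex, up to homotopy, with the fixed set of a torus acting on the nerve. Secondly, we show that when this torus is non-trivial, the complex is contractible as soon as it is acyclic. We also construct nerves of arbitrarily large cup length.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to compare two general existence theorems for Einstein metrics on a compact homogeneous space $G/H$, with $G$ and $H$ connected. Both grew out of the variational methods of \cite{WZ} and \cite{BWZ}, and both depend only on the subalgebras lying between $\h$ and $\g$.

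B\"ohm \cite{Bo} attached a finite simplicial complex $\Delta_{G/H}$ to each such space with finite fundamental group. He proved that $G/H$ carries an invariant Einstein metric if this complex is not contractible. Graev \cite{Gr} reached the same conclusion when a certain compact semi-algebraic set $X_{G/H}$, the nerve, is not contractible. Precise definitions are given in Section 1. The two spaces coincide when $N_G(H)/H$ is finite, but in general they differ.

B\"ohm and Kerr \cite{BK} gave examples in which the nerve is non-contractible while the simplicial complex is contractible. They left open whether B\"ohm's theorem follows from Graev's. We show in Theorem \ref{main} that it does:
\begin{quote}
\emph{If $X_{G/H}$ is contractible, then so is $\Delta_{G/H}$.}
\end{quote}
Together with their examples, this shows that Graev's criterion is strictly stronger than B\"ohm's.

In Section 2 we show that $\Delta_{G/H}$ is a deformation retract of the fixed set of a torus acting on the nerve. Smith theory then implies that $\Delta_{G/H}$ is acyclic if the nerve is contractible. Fixed sets of torus actions on contractible spaces need not be simply connected, so the fundamental group requires a separate argument. This argument occupies Sections 3 and 4. Along the way we obtain a wedge decomposition of the complex, Theorem \ref{wedge}, which expresses it through flag manifolds and spaces with semisimple isotropy. This is a step toward the classification asked for in \cite[Problem 5]{BK}; we do not complete that classification.

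In Section 5 we exhibit homogeneous spaces of $\Sp(k)$ whose nerves have a $(k-1)$-dimensional torus as a connected component. These give examples of the kind sought in \cite[Problem 6]{BK}, with arbitrarily large cup length.

The main combinatorial tool is the complementation formula of Bj\"orner and Walker \cite{BW}. Its use for lattices of subgroups is familiar from finite group theory; see \cite{KT}. The retraction in Section 2 is a continuous version of Quillen's homotopy between comparable poset maps \cite{Qu}. The complexes of spaces of equal rank were computed by Rau\ss e, as described in \cite{BK}. Flag manifolds belong to that class, but Section 4 does not rely on those computations.

\section{Preliminaries}

Throughout, $H\subsetneq G$ are compact connected Lie groups and $G/H$ has finite fundamental group. Equivalently,
\begin{equation}\label{pi1}
\g=\h+[\g,\g].
\end{equation}
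Fix a bi-invariant inner product $Q$ on $\g$. The empty space is neither contractible nor acyclic, and its suspension is $S^0$. Acyclic means acyclic over $\Z$.

\begin{notation}\label{complex}
Let $\m=\h^\perp$ and $\m_0=\{Y\in\m:[Y,\h]=0\}$. Then $\m_0$ is a subalgebra, and the normalizer of $\h$ is $\h\oplus\m_0$. Choose a maximal abelian subalgebra $\fa$ of $\m_0$ and set $\bar\h=\h\oplus\fa$. This subalgebra is its own normalizer.

Only finitely many subalgebras of $\g$ contain a given self-normalizing subalgebra; see \cite{Bo}, \cite{BK}. They are all self-normalizing, and they form a lattice. For two members $\fk_1\subsetneq\fk_2$ of such a lattice, let $\Delta(\fk_1,\fk_2)$ be the simplicial complex whose simplices are the chains of subalgebras strictly between $\fk_1$ and $\fk_2$. B\"ohm's complex is
\[
\Delta_{G/H}=\Delta(\bar\h,\g).
\]
\end{notation}

\begin{notation}\label{nerve}
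A subalgebra $\fk\supset\h$ is \emph{toral} if it is an abelian extension of $\h$, that is, if $[\fk,\fk]\subset\h$. Let $P_\fk$ be the orthogonal projection of $\g$ with kernel $\fk$. Graev's \emph{nerve} $X=X_{G/H}$ is the set of all operators
\begin{equation}\label{point}
x=t_1P_{\fk_1}+\dots+t_nP_{\fk_n},\qquad t_i>0,\quad \sum t_i=1,
\end{equation}
where $\h\subset\fk_1\subsetneq\dots\subsetneq\fk_n\subsetneq\g$ is a chain of non-toral subalgebras. It is a compact semi-algebraic subset of $\operatorname{End}(\g)$; see \cite{BK}.

For $0\le\tau<1$, let $\fk(\tau)$ be the sum of the eigenspaces of $x$ with eigenvalue at most $\tau$. Then $\fk(\tau)=\fk_i$ for $t_1+\dots+t_{i-1}\le\tau<t_1+\dots+t_i$. Thus $x$ determines its chain, and
\begin{equation}\label{integral}
x=\int_0^1P_{\fk(\tau)}\,d\tau .
\end{equation}
\end{notation}

We recall three results from topology. Posets are identified with their order complexes.

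\begin{proposition}\label{tools}
\begin{itemize}
\item[(i)] \cite{Qu} An order preserving map $f$ of finite posets is a homotopy equivalence if $\{y:f(y)\le z\}$ is contractible for every $z$ in the target.
\item[(ii)] \cite{BW} Let $L$ be a finite lattice and $z\in L\setminus\{0,1\}$. Suppose that no two distinct elements of $C=\{y:y\wedge z=0,\ y\vee z=1\}$ are comparable. Then $L\setminus\{0,1\}$ is homotopy equivalent to
\[
\bigvee_{y\in C}\Sigma\big((0,y)*(y,1)\big),
\]
where $\Sigma$ denotes suspension, $*$ denotes join, and the intervals are open. An empty wedge is a point.
\item[(iii)] \cite[Chapter III, \S7]{Br} Let a finite $p$-group $P$ act linearly on a Euclidean space, preserving a compact semi-algebraic set $Y$. Then
\[
\dim H_*(Y^P;\F_p)\le\dim H_*(Y;\F_p)\quad\text{and}\quad\chi(Y^P)\equiv\chi(Y)\pmod p.
\]
\end{itemize}
\end{proposition}

\begin{notation}
If $\z$ is an abelian subalgebra of a compact Lie algebra $\fk$, let $\La(\fk)$ be the group generated by the weights of $\z$ on $\fk\otimes\C$. The subalgebra $\z$ will be clear from the context.
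\end{notation}

\begin{lemma}\label{lattice}
Let $\fl$ be the centralizer of $\z$ in $\fk$, and suppose that $\z$ is the center of $\fl$. Then $\fk'\mapsto\La(\fk')$ is an order isomorphism from the subalgebras between $\fl$ and $\fk$ onto the subgroups of $\La(\fk)$ generated by sets of weights.
\end{lemma}

\begin{proof}
Choose a maximal abelian subalgebra $\ft\supset\z$ of $\fk$, and let $\Phi_\fl\subset\Psi\subset\Phi$ be the root systems of $\fl\subset\fk'\subset\fk$. A base of $\Phi_\fl$ extends to a base of $\Phi$, and $\z$ is the common kernel of $\Phi_\fl$. Hence restriction to $\z$ identifies $\La(\fk)$ with $\Z\Phi/\Z\Phi_\fl$.

Since $\Psi$ is closed and symmetric, $\Psi=\Phi\cap\Z\Psi$ by \cite[Chapter VI, \S1.7]{Bou}. Therefore $\fk'\otimes\C$ is the sum of all the weight spaces of $\fk\otimes\C$ with weights in $\La(\fk')$. Conversely, the sum of the weight spaces with weights in a given subgroup is the complexification of a subalgebra containing $\fl$.
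\end{proof}

The proof also shows that $\La(\fk)/\La(\fk')\cong\Z\Phi/\Z\Psi$. We will need the following consequence of the work of Borel and de Siebenthal.

\begin{proposition}\label{index}\cite{BS}
Let $\Psi$ be a closed subsystem of full rank in an irreducible root system $\Phi$, and let $N$ be the index of $\Z\Psi$ in $\Z\Phi$. Then either $N=5$ or $N$ has no prime factor other than $2$ and $3$. If $\Phi$ is classical, then $N$ is a power of $2$.
\end{proposition}

Indeed, $\Psi$ is reached from $\Phi$ by a sequence of maximal inclusions. The index at each step is a prime occurring as a coefficient of the highest root of a component. The prime $5$ occurs only for $2A_4\subset E_8$, and $2A_4$ has no proper closed subsystem of full rank.

\section{A Torus Action on the Nerve}

\begin{notation}
Let $A$ be the closure of $\exp(\ad\fa)$ in the orthogonal group of $\g$. This torus consists of automorphisms of $\g$ which fix $\h$, so it acts on $X$ by conjugation. A subspace $\fk$ is $A$-invariant if and only if $[\fa,\fk]\subset\fk$. Since a point of $X$ determines its chain, the fixed set $X^A$ consists of the points (\ref{point}) for which every $\fk_i$ is $A$-invariant. Let $\Pi$ be the orthogonal projection of $\g$ onto $\fa$.
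\end{notation}

\begin{lemma}\label{enlarge}
\begin{itemize}
\item[(i)] Let $\fk\subsetneq\g$ be an $A$-invariant non-toral subalgebra. Then $\fk+\fa$ is a subalgebra strictly between $\bar\h$ and $\g$. Moreover, $P_\fk$ commutes with $\Pi$, and $P_{\fk+\fa}=P_\fk(1-\Pi)$.
\item[(ii)] Every subalgebra strictly containing $\bar\h$ is $A$-invariant and non-toral.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $[\fa,\fk]\subset\fk$, the sum is a subalgebra. It differs from $\bar\h$ because $\bar\h$ is toral. If it were $\g$, then $[\g,\g]\subset\fk$, and (\ref{pi1}) would give $\fk=\g$.

The projection $P_\fk$ commutes with $\ad\h$ and with $\ad\fa$. For $Z\in\fa$, the vector $P_\fk Z$ therefore lies in $\m_0$ and commutes with $\fa$. By maximality it lies in $\fa$. Thus the symmetric operator $P_\fk$ preserves $\fa$, which gives the last two assertions.

(ii) Invariance is clear. If $\fk\supset\bar\h$ is toral, then $\fk=\h\oplus(\fk\cap\m_0)$. The second summand is abelian and contains $\fa$, so $\fk=\bar\h$.
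\end{proof}

By part (ii), the points (\ref{point}) with $\fk_1\supset\bar\h$ form a copy of $\Delta_{G/H}$ inside $X^A$. In particular, $X=\Delta_{G/H}$ when $\fa=0$.

\begin{proposition}\label{retract}
$\Delta_{G/H}$ is a strong deformation retract of $X^A$.
\end{proposition}

\begin{proof}
For $x\in X^A$ and $0\le s\le1$, set
\[
F_s(x)=x(1-\Pi)+\min(x,s)\,\Pi .
\]
Here $\min(x,s)$ is obtained by applying the function $t\mapsto\min(t,s)$ to the symmetric operator $x$. Hence $F$ is continuous in $(s,x)$. By (\ref{integral}) and Lemma \ref{enlarge},
\[
F_s(x)=\int_0^sP_{\fk(\tau)}\,d\tau+\int_s^1P_{\fk(\tau)+\fa}\,d\tau .
\]
The subalgebras occurring here form a finite chain, and they are proper, non-toral and $A$-invariant. Thus $F_s(x)\in X^A$. Finally, $F_1$ is the identity, $F_0$ takes values in $\Delta_{G/H}$, and every $F_s$ fixes $\Delta_{G/H}$ pointwise.
\end{proof}

\begin{corollary}\label{smith}
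We have $\chi(\Delta_{G/H})=\chi(X)$, and for every prime $p$,
\[
\dim H_*(\Delta_{G/H};\F_p)\le\dim H_*(X;\F_p).
\]
If $X$ is acyclic, then so is $\Delta_{G/H}$.
\end{corollary}

\begin{proof}
The torus $A$ has finitely many weights on $\operatorname{End}(\g)$. For $n$ large, the subgroup $P=\{u\in A:u^{p^n}=1\}$ therefore has the same fixed vectors as $A$. Propositions \ref{tools}(iii) and \ref{retract} give the inequality, and show that the Euler characteristics agree modulo every prime.

If $X$ is acyclic, it follows that $\Delta_{G/H}$ has the mod $p$ homology of a point for every $p$. A finite complex with this property is acyclic.
\end{proof}

\section{Isotropy Algebras with Non-Trivial Center}

We now state the main result.

\begin{theorem}\label{main}
Let $G/H$ be a compact homogeneous space with finite fundamental group, with $G$ and $H$ connected. If the nerve $X_{G/H}$ is contractible, then $\Delta_{G/H}$ is contractible.
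\end{theorem}

When $\fa\ne0$, the algebra $\bar\h$ has non-trivial center. We first study the complexes of such subalgebras.

\begin{notation}\label{levi}
Let $\g$ be semisimple, and let $\h\subset\g$ be a self-normalizing subalgebra with center $\z\neq0$. Let $\fl$ be the centralizer of $\z$ in $\g$, so that $\h\subset\fl\subsetneq\g$. The center of $\fl$ commutes with $\h$, hence lies in $\h$ and equals $\z$. We write $\La=\La(\g)$ for the group generated by the weights of $\z$. It is free abelian of rank $r=\dim\z$.

The case $\h=\fl$ is that of a \emph{flag manifold}. When $\h\ne\fl$, let $\mathcal C$ be the set of subalgebras $\fk\supset\h$ such that
\[
\fk\cap\fl=\h\quad\text{and}\quad\La(\fk)=\La .
\]
\end{notation}

\begin{theorem}\label{wedge}
In the setting of Notation \ref{levi}, suppose that $\h\ne\fl$. Then
\[
\Delta(\h,\g)\simeq\bigvee_{\fk\in\mathcal C}\Sigma\big(\Delta(\h,\fk)*\Delta(\fk,\g)\big).
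\]
In particular, $\Delta(\h,\g)$ is contractible if $\mathcal C$ is empty, and in all cases its components have free fundamental groups.
\end{theorem}

\begin{proof}
We apply Proposition \ref{tools}(ii) to the element $\fl$ of the lattice of subalgebras containing $\h$.

Let $\fk\supset\h$. The sum of the weight spaces of $\g\otimes\C$ with weights in $\La(\fk)$ is a subalgebra containing both $\fk$ and $\fl$. Hence $\La(\fk\vee\fl)=\La(\fk)$. By Lemma \ref{lattice}, $\fk\vee\fl=\g$ if and only if $\La(\fk)=\La$. Thus $\mathcal C$ is the set of complements of $\fl$.

Suppose that $\fk_1\subset\fk_2$ both belong to $\mathcal C$. The centralizer of $\z$ in $\fk_2$ is $\h$, whose center is $\z$. So Lemma \ref{lattice} applies inside $\fk_2$. Since $\La(\fk_1)=\La(\fk_2)$, it gives $\fk_1=\fk_2$. The decomposition follows.

The suspension of a non-empty complex has free fundamental group, and so does a wedge of such suspensions.
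\end{proof}

\begin{remark}
For $\fk\in\mathcal C$, the pair $(\fk,\h)$ defines a flag manifold. Moreover, $\fk$ is semisimple: its center lies in $\z$ and is annihilated by $\La$.
\end{remark}

\begin{example}
Let $n\ge3$, and embed $\h=\mathfrak u(n)$ in $\g=\mathfrak{su}(2n)$ by $B\mapsto\operatorname{diag}(B,\bar B)$. Then $\h^\perp$ is the sum of the inequivalent irreducible modules $\mathfrak{su}(n)$, $\La^2\C^n$ and $S^2\C^n$. Adding these to $\h$ one at a time gives $\fl$, $\mathfrak{so}(2n)$ and $\mathfrak{sp}(n)$, and there are no other intermediate subalgebras. The last two form $\mathcal C$. The decomposition reads $\Delta(\h,\g)\simeq S^0\vee S^0$, a set of three points.
\end{example}

Theorem \ref{wedge} says nothing about flag manifolds. For these we will prove the following in Section 4.

\begin{proposition}\label{flag}
If $\Delta(\fl,\g)$ is connected and $H_1(\Delta(\fl,\g);\Z)=0$, then $\Delta(\fl,\g)$ is simply connected.
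\end{proposition}

\begin{corollary}\label{acyclic}
In the setting of Notation \ref{levi}, the complex $\Delta(\h,\g)$ is contractible if and only if it is acyclic.
\end{corollary}

\begin{proof}
A free group with trivial abelianization is trivial. So an acyclic $\Delta(\h,\g)$ is simply connected, by Theorem \ref{wedge} if $\h\ne\fl$ and by Proposition \ref{flag} if $\h=\fl$. The theorems of Hurewicz and Whitehead complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\fa=0$, the two spaces are equal. Assume that $\fa\ne0$. By Corollary \ref{smith}, $\Delta(\bar\h,\g)$ is acyclic.

Being self-normalizing, $\bar\h$ contains the center $\mathfrak c$ of $\g$. Passing to $\bar\h/\mathfrak c\subset\g/\mathfrak c$ does not change the complex. An element of $\fa\cap\mathfrak c$ is orthogonal to both $\h$ and $[\g,\g]$, so it vanishes by (\ref{pi1}). Thus $\bar\h/\mathfrak c$ is a self-normalizing subalgebra with non-zero center in the semisimple algebra $\g/\mathfrak c$. Now apply Corollary \ref{acyclic}.
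\end{proof}

\section{Flag Manifolds}

In this section we prove Proposition \ref{flag}. Every subalgebra containing $\fl$ has maximal rank, so it is the sum of its intersections with the simple ideals of $\g$. Ideals contained in $\fl$ may therefore be discarded.

Suppose that more than one simple ideal remains. Write $\g=\g_1\oplus\g_2$ and $\fl=\fl_1\oplus\fl_2$, with $\fl_i\ne\g_i$. The element $\fl_1\oplus\g_2$ has the unique complement $\g_1\oplus\fl_2$. By Proposition \ref{tools}(ii), the complex is homotopy equivalent to a suspension, and we are done. From now on $\g$ is simple, with root system $\Phi$.

\begin{notation}\label{K}
Let $R\subset\La$ be the set of non-zero weights of $\z$. Let $\K$ be the simplicial complex whose simplices are the non-empty subsets of $R$ which do not generate $\La$. For a prime $p$, let $\K_p$ be the subcomplex of subsets which do not span $\La/p\La$. Let $\K_0$ be the subcomplex of subsets which do not span $\La\otimes\Q$.
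\end{notation}

Send each simplex of $\K$ to the subgroup it generates. The simplices mapped into a given proper subgroup form a full simplex. Hence Lemma \ref{lattice} and Proposition \ref{tools}(i) give
\[
\K\simeq\Delta(\fl,\g).
\]
By Proposition \ref{index},
\begin{equation}\label{cover}
\K=\K_2\cup\K_3\cup\K_5,\qquad(\K_2\cup\K_3)\cap\K_5=\K_0,
\end{equation}
and $\K=\K_2$ if $\Phi$ is classical.

\begin{lemma}\label{dimension}
Each $\K_p$, including $\K_0$, is either contractible or homotopy equivalent to a complex of dimension at most $r-2$.
\end{lemma}

\begin{proof}
If $p$ is prime and some weight lies in $p\La$, then $\K_p$ is a cone with that weight as its vertex. Otherwise, Proposition \ref{tools}(i) identifies $\K_p$, up to homotopy, with the poset of non-zero proper subspaces spanned by weights. These are subspaces of an $r$-dimensional vector space.
\end{proof}

We now separate cases according to $r$.

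\begin{itemize}
\item[$\mathbf{r\ge4}$] Any three weights form a simplex, so $\K$ is simply connected.

\item[$\mathbf{r\le2}$] By Lemma \ref{dimension}, all components of all the $\K_p$ are contractible. By van Kampen's theorem, the components of $\K_2\cup\K_3$ have free fundamental groups. By (\ref{cover}), $\K$ is obtained by attaching $\K_5$ along $\K_0$. The fundamental groups of its components are therefore free products of free groups, hence free.

\item[$\mathbf{r=3}$] If $\Phi$ is classical, then $\K=\K_2$ is homotopy equivalent to a graph. The exceptional systems are treated in the rest of this section.
\end{itemize}

Assume henceforth that $r=3$. Any two weights are then joined by an edge of $\K$.

\begin{lemma}\label{criterion}
Suppose that $\K$ has a simplex $S$ with the following properties:
\begin{itemize}
\item[(i)] for each $a\in R\setminus S$, the graph $\Gamma_a$ on $S$, in which $b$ and $c$ are adjacent when $\{a,b,c\}\in\K$, is connected;
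\item[(ii)] for any $a,a'\in R\setminus S$, there is a $c\in S$ with $\{a,a',c\}\in\K$.
\end{itemize}
Then $\K$ is simply connected. In particular, this is so if some weight lies in $p\La$ for a prime $p$.
\end{lemma}

\begin{proof}
Fix $v\in S$, and use the edges at $v$ as a spanning tree. The fundamental group is generated by the classes $g_{xy}$ of the edges, with $g_{vx}=1$ and with one relation for each triangle.

Since $S$ is a simplex, $g_{bc}=1$ for $b,c\in S$. If $b$ and $c$ are adjacent in $\Gamma_a$, then $g_{ab}=g_{ac}$. By (i), $g_{ab}=g_{av}=1$ for all $b\in S$. Now (ii) gives $g_{aa'}=1$.

For the last assertion, take $S$ to consist of the given weight.
\end{proof}

\begin{lemma}\label{one}
Suppose that $\Phi_\fl$ is contained in the Levi subsystem $\Phi_0$ obtained by deleting a simple root whose coefficient in the highest root is $1$. Then either $\K$ is simply connected or $H_1(\K;\Z)\ne0$.
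\end{lemma}

\begin{proof}
The coefficient of the deleted root defines a surjection $\varphi:\La\to\Z$ with $\varphi(R)\subset\{0,\pm1\}$. Let $\La_0=\ker\varphi$ and $S=R\cap\La_0$. For $a\in R\setminus S$ and $b,c\in S$, the triple $\{a,b,c\}$ generates $\La$ if and only if $\{b,c\}$ generates $\La_0$. Thus the graph $\Gamma=\Gamma_a$ does not depend on $a$.

Suppose that $\Gamma$ is disconnected. Write $S=S_1\sqcup S_2$, with both parts non-empty and no edges between them, and let $S_3=R\setminus S$. No simplex of $\K$ meets all three sets. This partition therefore defines a simplicial map from $\K$ to the boundary of a triangle. Choosing one weight from each set gives a section of the map, so $H_1(\K;\Z)\ne0$.

Suppose that $\Gamma$ is connected. We verify condition (ii) of Lemma \ref{criterion}. If it fails for $a$ and $a'$, then the linear function $\psi(c)=\det(a,a',c)$, computed in a basis of $\La$, takes only the values $\pm1$ on $S$.

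Extend a base of $\Phi_\fl$ to a base of $\Phi_0$, and let $\al_1,\al_2$ be the restrictions to $\z$ of the two added roots. They form a basis of $\La_0$. Since $\psi$ is even on $2\al_1$, $\al_1+\al_2$ and $2\al_2$, none of these lies in $S$. But every positive root of $\Phi_0$ is reached through positive roots by adding one simple root at a time. Hence $S=\{\pm\al_1,\pm\al_2\}$, and $\Gamma$ is disconnected, a contradiction.
\end{proof}

\begin{lemma}\label{cube}
Suppose that $R$ consists of the vectors
\begin{equation}\label{thirteen}
\pm e_i,\qquad\pm e_i\pm e_j\ \ (i\ne j),\qquad\tfrac12(\pm1,\pm1,\pm1)
\end{equation}
in $\R^3$. Then $\K$ is simply connected. Moreover, no non-zero homomorphism $\La\to\Z$ maps $R$ into $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_4$ be the vectors $\frac12(\pm1,\pm1,\pm1)$ with an even number of minus signs. Their sum is zero, and any three of them form a basis of $\La$. The weights are the $\pm w_i$ and the $w_i\pm w_j$, $i\ne j$.

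Let $S=R\cap\Z^3$ be the set of all $w_i\pm w_j$. It is a simplex because $\Z^3\ne\La$. Condition (ii) of Lemma \ref{criterion} holds, since $w_i$, $w_j$ and $w_i+w_j$ are linearly dependent.

By symmetry, it suffices to check condition (i) for $a=w_4$. In $\La/\Z w_4$, the image of $S$ consists of the vectors $\pm w_i$ and $w_i-w_j$ with $i,j\le3$, where now $w_1+w_2+w_3=0$. All the $w_i-w_j$ lie in a subgroup of index $3$, so they are mutually adjacent. For $\{i,j,k\}=\{1,2,3\}$, the vectors $w_k$ and $w_i-w_j$ generate a subgroup of index $2$, so they too are adjacent. Thus $\Gamma_a$ is connected.

Finally, a non-zero homomorphism with values in $\{0,\pm1\}$ on the $w_i$ must equal $1$ on some $w_i$ and $-1$ on some $w_j$. It then takes the value $2$ on $w_i-w_j$.
\end{proof}

It remains to go through the Levi subsystems $\Phi_\fl$ of corank three. Up to the Weyl group, a Levi subsystem of an exceptional root system is determined by its type, with long and short roots distinguished. The only exceptions are the types $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$, each of which has two classes; see \cite{BC}.

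We will say that $\Phi_\fl$ is \emph{divisible in} a Levi subsystem $\Phi'$ if it is obtained from $\Phi'$ by deleting one simple root, whose coefficient in the highest root of its component is at least $2$. That highest root then restricts to a weight lying in $p\La$ for some prime $p$, and Lemma \ref{criterion} applies.

\begin{itemize}
\item[$\mathbf{E_6}$] The types are $A_3$, $A_2+A_1$ and $3A_1$. All lie in $D_5$, so Lemma \ref{one} applies.

\item[$\mathbf{F_4}$] A long $A_1$ is divisible in $B_2$. For a short $A_1$, use the standard coordinates
\[
\pm e_i,\qquad\pm e_i\pm e_j,\qquad\tfrac12(\pm1,\pm1,\pm1,\pm1),
\]
and take $\z=\operatorname{span}\{e_1,e_2,e_3\}$. The weights are the vectors (\ref{thirteen}).

\item[$\mathbf{E_8}$] The types $A_5$, $A_4+A_1$ and $2A_2+A_1$ are divisible in $E_6$. The types $D_4+A_1$, $A_3+A_2$ and $A_3+2A_1$ are divisible in $D_6$. The type $A_2+3A_1$ is divisible in $D_5+A_1$.

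The remaining type is $D_5$. In the standard coordinates, the roots are $\pm e_i\pm e_j$ and $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Taking $\z=\operatorname{span}\{e_1,e_2,e_3\}$ again gives (\ref{thirteen}).

\item[$\mathbf{E_7}$] The types $A_4$, $D_4$, $2A_2$, $A_2+2A_1$ and one class of $A_3+A_1$ lie in $E_6$, so Lemma \ref{one} applies. The type $4A_1$ is divisible in $D_4+A_1$.

For the last class, realize $E_7$ as the set of roots of $E_8$ orthogonal to $e_7+e_8$, and take $\z=\operatorname{span}\{e_1,e_2,e_3\}$. The roots vanishing on $\z$ are $\pm e_i\pm e_j$, $4\le i<j\le6$, and $\pm(e_7-e_8)$. They form a system of type $A_3+A_1$, and the weights are the vectors (\ref{thirteen}). By the last assertion of Lemma \ref{cube}, this subsystem is not conjugate into $E_6$. It therefore represents the second class.
\end{itemize}

Since $G_2$ has rank two, the list is complete. In every case one of Lemmas \ref{criterion}, \ref{one} and \ref{cube} applies. This proves Proposition \ref{flag}, and with it Theorem \ref{main}. \qed

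\section{Examples: Nerves of Large Cup Length}

The nerve may have components on which $A$ has no fixed point. By Proposition \ref{retract}, these are invisible to the simplicial complex. We obtain such components by changing the phases of the root vectors in a principal three-dimensional subalgebra.

\begin{notation}\label{principal}
Let $G=\Sp(k)$, $k\ge2$. Choose a maximal abelian subalgebra $\ft$ and simple roots $\al_1,\dots,\al_k$, with coroots $H_1,\dots,H_k$. Choose root vectors $E_j$ such that $[E_j,\bar E_l]=-\delta_{jl}H_j$, where the bar denotes conjugation with respect to $\g$.

Define $Z\in\ft$ by $\al_j(Z)=\sqrt{-1}$ for all $j$. Then $Z=\sqrt{-1}\sum b_jH_j$ with all $b_j>0$. Let $H$ be the circle with Lie algebra $\h=\R Z$.
\end{notation}

\begin{theorem}\label{cup}
In the setting of Notation \ref{principal}, the nerve of $\Sp(k)/H$ has a connected component homeomorphic to the torus $T^{k-1}$. In particular, its cup length is at least $k-1$.
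\end{theorem}

\begin{proof}
Let $V\subset\g$ be an $\ad Z$-invariant plane on which $\ad Z$ has eigenvalues $\pm\sqrt{-1}$. It is spanned by the real and imaginary parts of a vector $E=\sum c_jE_j$, which is unique up to a complex multiple. Since
\[
[E,\bar E]=-\sum|c_j|^2H_j,
\]
the space $\h+V$ is a subalgebra if and only if $(|c_j|^2)$ is proportional to $(b_j)$. The set $\mathcal T$ of these subalgebras is therefore a torus of dimension $k-1$.

Each $\fk\in\mathcal T$ is a principal three-dimensional subalgebra \cite{Ko}. It is non-toral, and it is maximal in $\mathfrak{sp}(k)$ by Dynkin \cite{Dy}. There is also no subalgebra strictly between $\h$ and $\fk$.

The set $Y=\{P_\fk:\fk\in\mathcal T\}$ is compact and connected, so it suffices to show that it is open in $X$. Let $x_\nu\in X$ converge to $P_\fk\in Y$, and write each $x_\nu$ as in (\ref{point}). After passing to a subsequence, we may assume that the chains have constant length, that their members have constant dimensions, and that the members and coefficients converge.

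The limits form a chain of subalgebras strictly between $\h$ and $\g$. Comparing eigenspaces shows that $\fk$ belongs to this chain. No other intermediate subalgebra is comparable with $\fk$, so the chain has length one. Thus $x_\nu=P_{\h+V_\nu}$, where the $V_\nu$ are invariant planes converging to $\fk\cap\m$.

The eigenvalues of $\ad Z$ lie in $\sqrt{-1}\,\Z$. For large $\nu$, those on $V_\nu$ must therefore be $\pm\sqrt{-1}$, and so $x_\nu\in Y$. Hence no sequence in $X\setminus Y$ converges to a point of $Y$.
\end{proof}

\end{document}
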